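\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\usepackage{geometry}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Fractional moments without twisted moments]{Sharp upper bounds for fractional moments of the zeta function without twisted moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Heap, Radziwi{\l\l} and Soundararajan that the $2k$th moment of $\zeta(\frac12+it)$ on $[T,2T]$ is $O(T(\log T)^{k^2})$, uniformly for $0\leqs k\leqs 2$. The proof needs no twisted moment of $\zeta$ and no exceptional sets.
\end{abstract}

\maketitle

\section{Introduction}

For real $k\geqs 0$, the moment
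$$
I_k(T)=\int_T^{2T}|\zeta(\tfrac12+it)|^{2k}\,dt
$$
is expected to have order $T(\log T)^{k^2}$. The lower bound is known for every $k$, by work of Radziwi{\l\l} and Soundararajan \cite{RSlower} and of Heap and Soundararajan \cite{HS}. On the Riemann Hypothesis so is the upper bound, by Harper's sharpening \cite{Ha} of a theorem of Soundararajan \cite{S}. Unconditionally, Heath-Brown \cite{HB} proved the upper bound for $k=1/n$ with $n$ a positive integer, and Bettin, Chandee and Radziwi{\l\l} \cite{BCR} proved it for $k=1+1/n$. Heap, Radziwi{\l\l} and Soundararajan \cite{HRS} then reached all exponents up to the fourth moment. Our purpose is to give a simpler proof of their result.

\begin{theorem}\label{main}
For $0\leqs k\leqs 2$ and $T\geqs 10$ we have
$$
I_k(T)\ll T(\log T)^{k^2},
$$
with an absolute implied constant.
\end{theorem}

The proof in \cite{HRS} follows the method of \cite{RS}. It divides $[T,2T]$ according to which of several sums over primes is the first to be large, and on each piece it interpolates against a fourth moment of $\zeta$ twisted by a Dirichlet polynomial. It therefore rests on the asymptotic formula for the twisted fourth moment \cite{HY,BBLR}, and through that on the quadratic divisor problem. The extensions by Curran \cite{C} and Hagen \cite{Hagen} follow the same plan; see also the survey \cite{F}.

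Here we dispense with both the twisted moments and the division of $[T,2T]$. We construct a Dirichlet polynomial whose first coefficients are exactly those of $\zeta$ and whose $2k$th moment is small. The only mean values to be computed are mean squares of Dirichlet polynomials with non-negative coefficients and length at most $T$. To pass from the polynomial to $\zeta$ we use three theorems of the 1920s: the approximate functional equation, M.~Riesz's theorem on conjugate functions, and the convexity of integral means in a strip.

Several ingredients are borrowed. The grouping of primes into ranges, with higher degrees allowed for smaller primes, comes from \cite{Ha,RS,HRS}. For $k\leqs1$ the passage to $\zeta$ is Heath-Brown's convexity argument \cite{HB}, and the use of the $b$th power of an approximation to $\zeta^{1/b}$ is also his. Gun, Kumar and Thakur \cite{GKT} recently used his method to remove twisted moments from the proof of \emph{lower} bounds. Riesz's theorem is a familiar way to bound partial sums in the theory of pseudomoments \cite{BHS,BBSSZ}, where $T\to\infty$ with the length of the sum fixed. A band-limited cutoff like the one in Section \ref{se:large} appears in \cite[Lemma 3.3]{DWZ}. What appears to be new is the construction in Section \ref{se:construction}, which lets these classical arguments reach every real $k\leqs2$.

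\section{Plan of the Proof of Theorem \ref{main}}

The theorem is trivial if $k=0$ or $T$ is bounded, so let $0<k\leqs2$ and let $T$ exceed a large absolute constant. Implied constants are absolute unless a subscript indicates otherwise. Put
$$
h=\lceil k\rceil\in\{1,2\},\qquad N=T^{1/h}.
$$
For formal Dirichlet series $A=\sum a(n)n^{-s}$ and $A'=\sum a'(n)n^{-s}$ we write
\begin{align*}
A\equiv A' &\quad\text{if } a(n)=a'(n) \text{ for all } n\leqs N,\\
A\preceq A' &\quad\text{if } 0\leqs a(n)\leqs a'(n) \text{ for all } n.
\end{align*}
Both relations are preserved by sums and products. We use $\preceq$ in the same way for power series. We say that $A$ has length at most $x$ if $a(n)=0$ for $n>x$. For a Dirichlet polynomial $A$ we set
$$
\|A\|_q=\Big(\int_{\mathbb R}|A(\tfrac12+it)|^q\,d\mu(t)\Big)^{1/q},\qquad d\mu(t)=\frac{T\,dt}{\pi(T^2+t^2)}.
$$

The proof consists of three propositions. The first supplies a substitute for $\zeta$, and the other two show that any such substitute, however long, controls $I_k(T)$.

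\begin{proposition}\label{construction}
There is a Dirichlet polynomial $F\equiv\zeta$ with
$$
\|F\|_{2k}^{2k}\ll(\log T)^{k^2}.
$$
\end{proposition}

\begin{proposition}\label{large}
Let $1<k\leqs2$, so that $N=\sqrt T$. Every Dirichlet polynomial $F\equiv\zeta$ satisfies
\begin{equation}\label{comparison}
I_k(T)\ll T\big(1+\|F\|_{2k}^{2k}\big).
\end{equation}
\end{proposition}

\begin{proposition}\label{small}
Let $0<k\leqs1$, so that $N=T$. Every Dirichlet polynomial $F\equiv\zeta$ satisfies \eqref{comparison}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Apply \eqref{comparison} to the polynomial given by Proposition \ref{construction}.
\end{proof}

To see why no twisted moment is needed, suppose that $1<k<2$ and write formally $\zeta=\zeta^{k/2}\cdot\zeta^{1-k/2}$. H\"older's inequality with exponents $4$ and $4k/(2-k)$ bounds the $L^{2k}$ norm of this product without loss. Since only the coefficients up to $\sqrt T$ matter, we may cut the first factor off there, and its fourth moment is then the mean square of a polynomial of length $T$. We replace the second factor by a product of binomials $(1+z)^m$, with $z$ a short sum over prime powers, whose real moments are easy to bound. The error in this replacement is moved into the first factor before the cut is made, so it adds nothing to the length.

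\section{Proof of Proposition \ref{construction}}\label{se:construction}

Let $T_j=T^{10^{-j}}$, and let $\ell$ be the last index with $T_\ell\geqs2$. For $0\leqs j\leqs\ell$ put
$$
\cL_j(s)=\sum_{T_{j+1}<n\leqs T_j}\frac{\Lambda(n)}{n^s\log n},\qquad P_j=\sum_{T_{j+1}<p\leqs T_j}\frac1p .
$$
The sum of the $\cL_j$ consists of the terms $n\leqs T$ of $\log\zeta$, so $\exp(\sum_j\cL_j)\equiv\zeta$. By Mertens' estimate, $P_j\ll1$ and $\sum_jP_j=\log\log T+O(1)$.

\begin{lemma}\label{meansquare}
Let $S\subseteq\{1,\dots,\ell\}$ and $c_0,\dots,c_\ell\in[0,4]$, with $c_j\leqs k+2/j^2$ for all $j\geqs1$ outside $S$. If $A$ has length at most $T$ and $A\preceq\exp(\sum_jc_j\cL_j)$, then
$$
\|A\|_2^2\leqs C^{|S|+1}(\log T)^{k^2},
$$
where $C\geqs1$ is an absolute constant.
\end{lemma}

\begin{proof}
For positive integers $m,n\leqs T$ we have
$$
\int_{\mathbb R}(m/n)^{it}\,d\mu(t)=e^{-T|\log(m/n)|}\leqs e^{-|m-n|}.
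$$
Expanding the square and using $2xy\leqs x^2+y^2$, we get $\|A\|_2^2\ll\sum_{n\leqs T}a(n)^2/n$.

The coefficients $f(n)$ of $\exp(\sum_jc_j\cL_j)$ are multiplicative, because the exponent is supported on prime powers. They are at most the coefficients $d_4(n)$ of $\zeta^4$, and $f(p)=c_j$ for $T_{j+1}<p\leqs T_j$. Hence
$$
\|A\|_2^2\ll\prod_{p\leqs T}\Big(1+\frac{f(p)^2}{p}+O\Big(\frac1{p^2}\Big)\Big)\ll\exp\Big(\sum_jc_j^2P_j\Big).
$$
The indices in $S\cup\{0\}$ contribute $O(|S|+1)$ to the last sum. The others have $c_j^2\leqs k^2+O(j^{-2})$, and contribute at most $k^2\log\log T+O(1)$.
\end{proof}

For $1\leqs j\leqs\ell$ put $U_j=1+\cL_j/j^2$.

\begin{lemma}\label{realpowers}
For any real numbers $\lambda_j$ with $0\leqs\lambda_j\leqs kj^2$,
$$
\int_{\mathbb R}\prod_{j=1}^{\ell}|U_j(\tfrac12+it)|^{2\lambda_j}\,d\mu(t)\ll(\log T)^{k^2}.
$$
\end{lemma}

\begin{proof}
For $0\leqs u\leqs1$ let $n_j(u)=\lfloor\lambda_j+u\rfloor$ and $A_u=\prod_jU_j^{n_j(u)}$. Since $\int_0^1n_j(u)\,du=\lambda_j$, the inequality between geometric and arithmetic means gives, at every point,
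$$
\prod_j|U_j|^{2\lambda_j}\leqs\int_0^1|A_u|^2\,du .
$$
Now $n_j(u)\leqs kj^2+1\leqs3j^2$ and $\sum_{j\geqs1}3j^210^{-j}<1$, so $A_u$ has length at most $T$. Also $A_u\preceq\exp(\sum_{j\geqs1}(k+j^{-2})\cL_j)$, because $1+z\preceq e^z$. Lemma \ref{meansquare} with $S$ empty gives $\|A_u\|_2^2\ll(\log T)^{k^2}$, and we integrate over $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{construction}]
Put
$$
b=\Big\lfloor\frac hk\Big\rfloor,\qquad r=2kb,\qquad \alpha=\frac1b-\frac kh,\qquad q=\frac{2k}{\alpha},
$$
with $q=\infty$ if $\alpha=0$. (For $k>\frac12$ we simply have $b=1$.) Since $h/2<kb\leqs h$,
$$
1<r\leqs4,\qquad 0\leqs\alpha<\frac1b\leqs1,\qquad \frac1r=\frac1{2h}+\frac1q .
$$

For $1\leqs j\leqs\ell$ let $m_j=\lfloor\alpha j^2\rfloor$ and $\alpha_j=m_j/j^2$, so that $\alpha-j^{-2}\leqs\alpha_j\leqs\alpha$. Define $R_j$ by
$$
e^{\alpha_j\cL_j}=U_j^{m_j}+R_j .
$$
As $e^z-1-z\preceq\frac12z^2e^z$, for every integer $m\geqs0$ we have
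$$
e^{mz}-(1+z)^m=(e^z-1-z)\sum_{0\leqs \nu<m}e^{\nu z}(1+z)^{m-1-\nu}\preceq\tfrac12mz^2e^{mz}.
$$
Take $z=\cL_j/j^2$ and $m=m_j\leqs j^2$. Since $\frac12\cL_j^2\preceq e^{\cL_j}$, we obtain
\begin{equation}\label{remainder}
R_j\preceq j^{-2}e^{(1+\alpha_j)\cL_j}.
\end{equation}

Set $\alpha_0=0$ and $E=\exp\big(\sum_{j=0}^{\ell}(\frac1b-\alpha_j)\cL_j\big)$. With $S$ running over the subsets of $\{1,\dots,\ell\}$, we have the identity
$$
\exp\Big(\frac1b\sum_{j=0}^{\ell}\cL_j\Big)=E\prod_{j=1}^{\ell}\big(U_j^{m_j}+R_j\big)=\sum_S\Big(E\prod_{j\in S}R_j\Big)Y_S,\qquad Y_S=\prod_{\substack{1\leqs j\leqs\ell\\ j\notin S}}U_j^{m_j}.
$$
Let $X_S$ consist of the terms $n\leqs N$ of $E\prod_{j\in S}R_j$, and define the Dirichlet polynomials
$$
G=\sum_SX_SY_S,\qquad F=G^b .
$$
The identity shows that $G\equiv\exp(\frac1b\sum_j\cL_j)$, and therefore $F\equiv\zeta$.

It remains to bound the norms. Write $w_S=\prod_{j\in S}j^{-2}$. The polynomial $(X_S/w_S)^h$ has length at most $N^h=T$. By \eqref{remainder} it is $\preceq\exp(\sum_jc_j\cL_j)$, where $c_j=4$ for $j\in S\cup\{0\}$, and
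$$
c_j=h\Big(\frac1b-\alpha_j\Big)=k+h(\alpha-\alpha_j)\leqs k+\frac2{j^2}
$$
for the other $j$. Lemma \ref{meansquare} therefore gives
$$
\|X_S\|_{2h}\ll C^{|S|}w_S(\log T)^{k^2/(2h)}.
$$
Next,
$$
\|Y_S\|_q\ll(\log T)^{k^2/q}.
$$
Indeed, $Y_S=1$ if $\alpha=0$. If $\alpha>0$, then $q>1$ and $qm_j/2\leqs kj^2$, so we may use Lemma \ref{realpowers} with $\lambda_j=qm_j/2$ for $j\notin S$ and $\lambda_j=0$ for $j\in S$.

By the inequalities of Minkowski and H\"older,
$$
\|G\|_r\leqs\sum_S\|X_S\|_{2h}\|Y_S\|_q\ll(\log T)^{k^2/r}\prod_{j\geqs1}\Big(1+\frac C{j^2}\Big)\ll(\log T)^{k^2/r}.
$$
This suffices, because $\|F\|_{2k}^{2k}=\|G\|_r^r$ and $r\leqs4$.
\end{proof}

\section{Proof of Proposition \ref{large}}\label{se:large}

Let $D_x(t)=\sum_{n\leqs x}n^{-1/2-it}$. The approximate functional equation \cite[Theorem 4.13]{T} gives
$$
|\zeta(\tfrac12+it)|\leqs|D_x(t)|+|D_y(t)|+O(1)
$$
for $T\leqs t\leqs2T$, $\frac12\sqrt T\leqs x\leqs\sqrt T$ and $y=t/(2\pi x)$. Both $x$ and $y$ lie in $[\frac17\sqrt T,\sqrt T]$, and $|dy/y|=|dx/x|$ for fixed $t$. Raising to the power $2k$, and integrating first against $dx/x$ and then over $t$, we find that
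\begin{equation}\label{afe}
I_k(T)\ll T+\max_{1\leqs x\leqs\sqrt T}\int_T^{2T}|D_x(t)|^{2k}\,dt .
\end{equation}
In the maximum we may take $x$ to be an integer.

Write $\widehat g(\xi)=\int g(t)e^{i\xi t}\,dt$. We use M.~Riesz's theorem \cite{R} in the following form. If $g,g_1\in L^2(\mathbb R)$, and $\widehat{g_1}$ equals $\widehat g$ on a half-line and vanishes off it, then
$$
\int_{\mathbb R}|g_1(t)|^q\,dt\ll\int_{\mathbb R}|g(t)|^q\,dt
$$
uniformly for $2\leqs q\leqs4$.

Let $\phi(t)=\sin(t/T)/(t/T)$, and take $g(t)=\phi(t)F(\frac12+it)$ and $g_1(t)=\phi(t)D_x(t)$. The Fourier transform of $\phi(t)n^{-it}$ is supported within $1/T$ of $\log n$, while $\log(x+1)-\log x>2/T$. Since $F\equiv\zeta$ and $x\leqs N$, it follows that $\widehat{g_1}$ is the restriction of $\widehat g$ to $(-\infty,\log x+1/T]$. Moreover $\phi\gg1$ on $[T,2T]$, and $|\phi(t)|^{2k}\leqs\phi(t)^2\ll T^2/(T^2+t^2)$ for all $t$. Therefore
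$$
\int_T^{2T}|D_x(t)|^{2k}\,dt\ll\int_{\mathbb R}|g_1(t)|^{2k}\,dt\ll\int_{\mathbb R}|g(t)|^{2k}\,dt\ll T\|F\|_{2k}^{2k}.
$$
Inserting this in \eqref{afe} proves the proposition. \qed

\section{Proof of Proposition \ref{small}}

Following Heath-Brown \cite{HB}, we use Gabriel's convexity theorem \cite{G}. It states that if $g$ is holomorphic on a closed vertical strip and tends to zero there uniformly as $|t|\to\infty$, then for any $q>0$ the integral $\int_{\mathbb R}|g(\sigma+it)|^q\,dt$ is a log-convex function of $\sigma$.

For $f$ equal to $\zeta$, $F$ or $\zeta-F$, and $s=\sigma+it$ with $\sigma\geqs\frac14$, put
$$
M_f(\sigma)=\frac1T\int_{\mathbb R}\Big|\frac{s-1}{s}f(s)\Big|^{2k}\,\Big|1+\frac sT\Big|^{-10}dt .
$$
The trivial bound $\frac{s-1}{s}\zeta(s)\ll1+|t|$ shows that these integrals are finite, and that Gabriel's theorem applies to $g(s)=\frac{s-1}{s}f(s)(1+s/T)^{-5/k}$. Thus each $M_f$ is log-convex on $[\frac14,\infty)$. Write
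$$
M=M_\zeta(\tfrac12),\qquad B=1+\|F\|_{2k}^{2k}.
$$
Since $|s-1|=|s|$ on the critical line, we have $I_k(T)\ll TM$ and $M_F(\frac12)\ll B$. Let $0<\delta\leqs\frac14$. We shall bound $M_\zeta(\frac12\pm\delta)$ in terms of $M$ and $B$.

As $\sigma\to\infty$ we have $F(s)\ll_F1$, and also $\zeta(s)-F(s)\ll_{F,T}T^{-\sigma}$ because $F\equiv\zeta$. Hence $M_F(\sigma)$ and $T^{2k\sigma}M_{\zeta-F}(\sigma)$ stay bounded as $\sigma\to\infty$. Being log-convex, they are non-increasing. Using $|v+w|^{2k}\leqs2|v|^{2k}+2|w|^{2k}$ twice, we deduce that
\begin{equation}\label{right}
M_\zeta(\tfrac12+\delta)\ll M_F(\tfrac12)+T^{-2k\delta}M_{\zeta-F}(\tfrac12)\ll B+T^{-2k\delta}M .
\end{equation}

The functional equation gives $|\zeta(\frac12-\delta+it)|\ll(1+|t|)^\delta|\zeta(\frac12+\delta+it)|$, and the other factors in the integrand of $M_\zeta$ are of comparable size at these two points. We use this for $|t|\leqs T^{3/2}$. By the trivial bound, the remaining $t$ contribute $\ll T^9\int_{T^{3/2}}^\infty t^{-8}\,dt\ll1$. Thus
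\begin{equation}\label{left}
M_\zeta(\tfrac12-\delta)\ll T^{3k\delta}M_\zeta(\tfrac12+\delta)+1\ll T^{3k\delta}\big(B+T^{-2k\delta}M\big).
\end{equation}

Log-convexity gives $M^2\leqs M_\zeta(\frac12-\delta)M_\zeta(\frac12+\delta)$. By \eqref{right} and \eqref{left}, there is an absolute constant $K\geqs1$ such that
$$
M\leqs K\big(T^{3k\delta/2}B+T^{-k\delta/2}M\big)\qquad(0<\delta\leqs\tfrac14).
$$
If $T^{k/8}\geqs2K$, choose $\delta$ so that $T^{k\delta/2}=2K$. Then $M\leqs8K^4B+M/2$, whence $M\ll B$ and $I_k(T)\ll TB$. If $T^{k/8}<2K$, the trivial bound already gives $I_k(T)\ll T^{1+2k}\ll T$. In both cases \eqref{comparison} holds. \qed

\end{document}
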